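\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Sum rules for Faraday waves in superfluid Fermi-Bose mixtures\\ at arbitrary modulation depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Faraday instability of a uniform superfluid Fermi-Bose mixture is analyzed without assuming weak driving, weak interspecies coupling, or a particular waveform. Two exact sum rules are derived for the growth rate integrated over the physical wave numbers. The first shows that a closed second-order formula gives the integrated gain to within the factors $(1-\epsilon)^{\pm1}$, where $\epsilon<1$ is the relative modulation depth, uniformly in frequency and waveform. The second bounds the total gain sharply by the variance of the drive. For equal masses we prove that every nonconstant periodic or multitone modulation of the interactions excites Faraday waves. For unequal masses the same holds for all drives that keep the mixture miscible.
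\end{abstract}

\maketitle

\section{Introduction}

A uniform medium whose parameters oscillate in time can develop standing density patterns, known as Faraday waves (FWs)~\cite{Faraday}. They were predicted for Bose-Einstein condensates in Ref.~\cite{Staliunas} and have been seen in elongated condensates~\cite{Engels}, in a Fermi superfluid~\cite{Rajkov}, and in a two-component superfluid~\cite{Cominotti}. Theoretical studies of binary condensates rely on Mathieu equations, numerical Floquet analysis, and simulations~\cite{Bhattacherjee,Balaz,Maity,Wang}.

FWs in superfluid Fermi-Bose (FB) mixtures were predicted by Abdullaev, \"Ogren, and S\o rensen~\cite{AOS}. They considered equal masses and a sinusoidal modulation of the fermion-boson or boson-boson interaction, and obtained resonance frequencies, widths, and gains from a multiscale expansion in the interspecies coupling. For one component and a general periodic waveform, the tips of the instability tongues are known from fiber optics~\cite{Armaroli,Rota}. Periodic and quasiperiodic drives of a single condensate were studied in Ref.~\cite{ZhangGu}. These works do not control the gain for a general drive of finite depth. They also leave open whether a suitably shaped drive can close all the instability bands, as is possible for bosons in a driven lattice~\cite{Cruickshank}.

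The closest nonperturbative results come from spectral theory. By Borg's theorem, a periodic Schr\"odinger operator without gaps has a constant potential~\cite{Borg}. Versions for matrix Dirac operators are given in Ref.~\cite{ClarkGesztesy}, and scalar periodic quadratic pencils are treated in Ref.~\cite{Babajanov}. Korotyaev~\cite{Korotyaev} expressed the integral of the Lyapunov exponent of a periodic matrix Dirac operator through the norm of its potential. Such results use the whole real axis of the spectral parameter. In the Faraday problem this parameter is $k^2$, so only half of the axis is physical. The other half contributes to Korotyaev's formula even when the drive is off.

The aim here is to obtain identities that involve the gain at $k^2>0$ only. We trade the negative half-axis for the imaginary one, where there are no resonances and the dependence on the drive is convex. This gives two-sided bounds on the integrated gain at finite depth, a guaranteed peak gain, and a Borg-type theorem for mixtures. The results are stated in Secs.~\ref{sec:analysis} and~\ref{sec:growth} and proved in the Appendix.

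\section{Model}

We use the dimensionless mean-field equations of Refs.~\cite{Adhikari,AOS}, with the masses left free:
\begin{align}
i\psi_{1,t}&=-d_1\psi_{1,xx}+g_b(t)|\psi_1|^2\psi_1+g_{12}(t)|\psi_2|^2\psi_1,\nonumber\\
i\psi_{2,t}&=-d_2\psi_{2,xx}+\kappa\pi^2|\psi_2|^4\psi_2+g_{12}(t)|\psi_1|^2\psi_2 .
\label{model}
\end{align}
Here $\psi_1$ describes the bosons and $\psi_2$ the fermions, $d_1=1$, $d_2=m_b/m_f$, and $\kappa>0$.

A \emph{drive} is a function $F(\varphi+\boldsymbol\Omega t)$, where $F$ is bounded and measurable on a torus and the components of $\boldsymbol\Omega$ are rationally independent. The couplings $g_b$ and $g_{12}$ are drives. This includes all bounded periodic waveforms, and two couplings modulated at incommensurate frequencies. Brackets $\langle\cdot\rangle$ denote the average over $\varphi$, which equals the time average. Growth rates refer to almost every $\varphi$, and to every $\varphi$ in the periodic case.

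\section{Linear stability of plane waves}

Equations~(\ref{model}) have uniform solutions $A_je^{i\phi_j(t)}$ with constant $A_j>0$. We replace $A_j$ by $A_j+(\xi_j+i\eta_j)\cos kx$ and linearize. With $\lambda=k^2$ and $D=\operatorname{diag}(d_1,d_2)$,
\begin{equation}
\xi_t=\lambda D\eta,\qquad \eta_t=-(\lambda D+D^{-1/2}CD^{-1/2})\xi,
\label{first}
\end{equation}
where
\begin{gather}
C(t)=D^{1/2}\begin{pmatrix}a&c\\ c&b\end{pmatrix}D^{1/2},\\
a=2g_bA_1^2,\quad b=4\pi^2\kappa A_2^4,\quad c=2g_{12}A_1A_2.\nonumber
\end{gather}
The density amplitudes $u=D^{-1/2}\xi$ obey
\begin{equation}
u_{tt}+[\lambda^2D^2+\lambda C(t)]u=0 .
\label{pencil}
\end{equation}
Everything below holds for Eq.~(\ref{pencil}) with any number $N$ of components, any positive diagonal $D$, and a real symmetric drive $C(t)$. By equal masses we mean $D=1$.

A static mixture is stable at all $k$ when $C\ge0$, which for $N=2$ reads $c^2\le ab$. We call this the miscibility condition, although for $c<0$ its violation means collapse. We write
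\begin{equation}
C(t)=\bar C+\delta C(t),\qquad \delta C(t)=\sum_{\nu\ne0}C_\nu e^{i\nu t},
\end{equation}
and assume, except in Result~3, that
\begin{equation}
\bar C>0,\qquad \sum_{\nu\neq0}\|C_\nu\|^2/|\nu|<\infty .
\label{assume}
\end{equation}
Here $\|\cdot\|$ is the Frobenius norm. The first condition says that the undriven mixture is strictly stable. The second holds automatically for a periodic drive or a finite sum of periodic drives. The \emph{modulation depth} $\epsilon$ is the least number with
\begin{equation}
-\epsilon\bar C\le\delta C(t)\le\epsilon\bar C .
\end{equation}
If $\epsilon\le1$, then $C(t)\ge0$ at all times.

Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $\bar C$. Let $\omega_j^2(\lambda)$ and $e_j(\lambda)$ be the eigenvalues and orthonormal eigenvectors of $\lambda^2D^2+\lambda\bar C$, labeled so that they are analytic for $\lambda>0$. Each $\omega_j$ increases from $0$ to $\infty$ with positive derivative. Hence the resonance condition $\omega_i+\omega_j=|\nu|$ has a single root $\lambda_{ij}(\nu)$. For equal masses the $e_j$ are constant, $\omega_j^2=\lambda^2+\mu_j\lambda$, and
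\begin{equation}
\lambda_{ij}(\nu)=\frac{\nu^2}{\mu_i+\mu_j+2\sqrt{\nu^2+\mu_i\mu_j}} .
\label{res}
\end{equation}

The \emph{gain} $\Gamma(\lambda)$ is the sum of the $N$ largest Lyapunov exponents of Eq.~(\ref{first}). For real $\lambda$ the exponents come in pairs $\pm\gamma$. Thus a FW with wave number $k$ grows exponentially if and only if $\Gamma(k^2)>0$, and its growth rate lies between $\Gamma/N$ and $\Gamma$. We study
\begin{equation}
\cA=\int_0^\infty\Gamma\,d\lambda,\qquad
\cB=\int_0^\infty\Gamma\,\frac{d\lambda}{\lambda^2}.
\end{equation}
Up to a factor $4\pi^2$, $\cB$ is the gain integrated over the squared wavelength.

\section{Analysis of parametric instabilities}\label{sec:analysis}

\subsection{Drives that keep the mixture miscible}

The gain is the imaginary part of a function $w(\lambda)$ that is analytic for $\im\lambda>0$ (see the Appendix). Let $\bar w$ be the same function for the constant matrix $\bar C$, and put
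\begin{equation}
J(y)=\re[\bar w(iy)-w(iy)],\qquad y>0 .
\label{Jdef}
\end{equation}
We also need the quadratic form
\begin{equation}
q[C]=\sum_{i,j}\frac{\langle C_{ij}^2\rangle}{4d_id_j(d_i+d_j)},
\label{q}
\end{equation}
which equals $\langle\Tr C^2\rangle/8$ for equal masses. When $C(t)\ge0$ we shall prove that $J\ge0$ and that
\begin{align}
\cB&=\int_0^\infty J(y)\,\frac{dy}{y^2},\label{rule1}\\
\cA&=\frac\pi2\,q[\delta C]-\int_0^\infty J(y)\,dy .\label{rule2}
\end{align}
These sum rules are exact. The left-hand sides collect all the instability bands, including those due to higher-order and overlapping resonances. The function $J$ on the right has no resonant denominators, so it can be estimated at finite depth.

\medskip\noindent\textbf{Result 1.} \emph{Let $C(t)\ge0$. Then Eq.~(\ref{rule1}) holds, and}
\begin{equation}
\Theta(\epsilon)\,\cB_2\le\cB\le\frac{\cB_2}{1-\epsilon},
\label{main}
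\end{equation}
\emph{where the upper bound requires $\epsilon<1$. Here}
\begin{equation}
\Theta(\epsilon)=\begin{cases}1-\epsilon+\epsilon^2/2-\epsilon^3/10,&\epsilon\le1,\\ (5\epsilon-1)/(10\epsilon^2),&\epsilon\ge1,\end{cases}
\end{equation}
\emph{and}
\begin{equation}
\cB_2=\frac\pi8\sum_{\nu\ne0}\sum_{i,j}
\left.\frac{|e_i^TC_\nu e_j|^2}{\omega_i\omega_j\,\partial_\lambda(\omega_i+\omega_j)}\right|_{\lambda_{ij}(\nu)} .
\label{B2gen}
\end{equation}
\emph{For equal masses,}
\begin{equation}
\cB_2=\frac\pi4\sum_{\nu\ne0}\sum_{i,j}
\frac{|e_i^TC_\nu e_j|^2}{|\nu|\sqrt{\nu^2+\mu_i\mu_j}} .
\label{B2}
\end{equation}

The quantity $\cB_2$ is the value predicted by second-order perturbation theory. The factors in Eq.~(\ref{main}) do not depend on the frequencies, the waveform, the masses, $N$, or the interspecies coupling. For $\epsilon\le1$ we have $\Theta\ge\max(1-\epsilon,2/5)$. So in this range nonperturbative effects can never remove more than $60\%$ of $\cB_2$.

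\medskip\noindent\textbf{Result 2.} \emph{Let $C(t)\ge0$, let $M$ be the supremum of its largest eigenvalue, and let $d=\min d_j$. Then Eq.~(\ref{rule2}) holds, and}
\begin{equation}
0\le\frac\pi2\,q[\delta C]-\cA\le\frac{\pi M}{8d^4}\sum_{\nu\ne0}\frac{\|C_\nu\|^2}{|\nu|}.
\label{Abound}
\end{equation}
\emph{In particular, for equal masses,}
\begin{equation}
\cA\le\frac{\pi}{16}\langle\Tr\delta C^2\rangle .
\label{Aeq}
\end{equation}

If a fixed waveform is played faster and faster, the right-hand side of Eq.~(\ref{Abound}) tends to zero. The bound~(\ref{Aeq}) is therefore sharp at every depth. A fast drive moves the FWs to short wavelengths, but its total gain is fixed by its variance.

\subsection{Drives that cross the miscibility threshold}

If $C(t)$ has a negative eigenvalue during part of the time, the convexity behind Results 1 and 2 is lost. A fast drive might then be expected to stabilize the mixture dynamically. The following inequality limits this possibility.

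\medskip\noindent\textbf{Result 3.} \emph{For any drive $C$, and any drive $E\ge0$ on the same torus,}
\begin{equation}
\cA[C]\ge\frac\pi2\bigl(q[C]-q[C+E]\bigr).
\label{neg}
\end{equation}
\emph{For equal masses, with $C_-(t)$ the negative part of $C(t)$,}
\begin{equation}
\cA\ge\frac{\pi}{16}\langle\Tr C_-^2\rangle .
\label{negeq}
\end{equation}

Equation~(\ref{negeq}) is Eq.~(\ref{neg}) with $E=C_-=(|C|-C)/2$. For general masses let $\hat C_{ij}=C_{ij}/(d_i+d_j)$, and let $P(t)$ project on the negative eigenspace of $\hat C(t)$. The choice $E=sDPD$ gives
\[
q[C]-q[C+E]=-\tfrac s2\langle\Tr\hat CP\rangle+O(s^2),
\]
which is positive for small $s>0$ unless $\hat C(t)\ge0$. Since $\cB_2>0$ for every nonconstant drive, Results 1 and 3 imply the following.

\medskip\noindent\textbf{Result 4.} \emph{Let $C(t)$ be nonconstant and satisfy Eq.~(\ref{assume}). For equal masses, $\Gamma>0$ on a set of wave numbers of positive measure. For unequal masses the same is true if $C(t)\ge0$, or if $\hat C(t)$ has a negative eigenvalue during a positive fraction of the time.}
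\medskip

In the equal-mass model of Ref.~\cite{AOS}, therefore, no choice of amplitude, frequency, or waveform avoids FWs. For a periodic drive $\Gamma$ is continuous, so the unstable set contains an interval and every sufficiently long ring has an unstable mode.

For an FB mixture with unequal masses one case is left undecided. It consists of drives that violate $c^2\le ab$ during part of the time while always satisfying
\begin{equation}
c^2\le\frac{(m_b+m_f)^2}{4m_bm_f}\,ab .
\label{window}
\end{equation}

\subsection{Sinusoidal drives and super-resonance}

Take equal masses, and let $a$ and $c$ now denote mean values. The drives of Ref.~\cite{AOS} at a common frequency are $a(1+\alpha_b\cos\Omega t)$ and $c(1+\alpha_{12}\cos\Omega t)$. Write $e_1=(\cos\vartheta,-\sin\vartheta)$ and $e_2=(\sin\vartheta,\cos\vartheta)$, so that $2c=(\mu_2-\mu_1)\sin2\vartheta$. With $\rho_{ij}=(\Omega^2+\mu_i\mu_j)^{-1/2}$, Eq.~(\ref{B2}) becomes
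\begin{equation}
\cB_2=\frac{\pi}{8\Omega}\left(\alpha_{12}^2c^2\,U+\alpha_b^2a^2\,V-2\alpha_b\alpha_{12}\,a\,W\right),
\label{sinus}
\end{equation}
where
\begin{align*}
U&=(\rho_{11}+\rho_{22})\sin^22\vartheta+2\rho_{12}\cos^22\vartheta,\\
V&=\rho_{11}\cos^4\vartheta+\rho_{22}\sin^4\vartheta+\tfrac12\rho_{12}\sin^22\vartheta,\\
W&=c\sin2\vartheta\,[(\rho_{11}-\rho_{12})\cos^2\vartheta+(\rho_{12}-\rho_{22})\sin^2\vartheta].
\end{align*}
When only one coupling is driven, the depth is
\begin{equation}
\epsilon=\frac{|\alpha_{12}c|}{\sqrt{ab}-|c|}\quad\text{or}\quad
\epsilon=\frac{|\alpha_b|\,ab}{ab-c^2}.
\label{depth}
\end{equation}

For $\alpha_b=0$, the term $2\rho_{12}\cos^22\vartheta$ is the sum resonance found in Ref.~\cite{AOS}. At finite coupling it is accompanied by the resonances $\Omega=2\omega_j$. For $\alpha_{12}=0$ we have $V>0$ for all parameters, so the condition $\omega_1\simeq\omega_2$ imposed there for the bosonic drive is not needed. Finally, $W>0$ whenever $c\ne0$. Opposite signs of $\alpha_b$ and $\alpha_{12}$ thus always enhance $\cB_2$, in line with the super-resonance seen in the simulations of Ref.~\cite{AOS}.

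\section{Growth of the Faraday waves}\label{sec:growth}

The integrated gain can be turned into a bound on the fastest mode once the bands are localized. Let $\lambda_{ij}^\pm(\nu)$ be given by Eq.~(\ref{res}) with every $\mu_j$ replaced by $(1\pm\epsilon)\mu_j$.

\medskip\noindent\textbf{Result 5.} \emph{Let the masses be equal, let the drive have period $2\pi/\Omega$, and let $0<\epsilon<1$. Then $\Gamma$ vanishes outside the intervals}
\begin{equation}
\lambda^+_{ij}(n\Omega)\le\lambda\le\lambda^-_{ij}(n\Omega),\qquad n=1,2,\dots,
\label{bands}
\end{equation}
\emph{and}
\begin{equation}
\sup_{\lambda>0}\Gamma\ge
\frac{3\,\Omega^2\,\Theta(\epsilon)\,\cB_2}{\pi^2\epsilon\sum_{i\le j}(\sqrt{\mu_i}+\sqrt{\mu_j})^2}.
\label{peak}
\end{equation}

The localization~(\ref{bands}) is an instance of Krein's stability theory~\cite{YS}; the new part is Eq.~(\ref{peak}). For a fixed waveform $\cB_2\propto\epsilon^2$, so the guaranteed gain is of first order in the depth, as it should be. For one component and a slow sinusoidal drive the bound is $3\Theta\epsilon\Omega/32\pi$, while the small-amplitude Mathieu value is $\epsilon\Omega/8$.

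\section{Realistic parameters}

For the bosonic drive in Fig.~4 of Ref.~\cite{AOS}, one has $a=1000$, $b\simeq1007$, $c\simeq508$, and $\alpha_b=0.25$. The mode mixing is then almost maximal, far from the weak-coupling limit. Equation~(\ref{depth}) gives $\epsilon\simeq0.34$, so the exact $\cB$ lies between $0.71$ and $1.51$ times the value~(\ref{sinus}).

In Fig.~1 of Ref.~\cite{AOS}, $g_{12}(t)$ peaks at $1.0$, slightly above the miscibility threshold $0.993$. That drive is covered by Results 3 and 4.

Results 1--3 apply to real mixtures without the equal-mass approximation. The factor in Eq.~(\ref{window}), which measures the undecided range, is $6561/6560$ for $^{41}$K-$^{40}$K, $169/168$ for $^7$Li-$^6$Li, and about $1.16$ for $^{87}$Rb-$^{40}$K.

\section{Conclusion}

We have derived two sum rules for the Faraday gain of a superfluid mixture that involve only physical wave numbers. They determine the integrated gain up to explicit factors at finite modulation depth, and bound the total gain sharply by the variance of the drive. Together with Result~3, they show that in an equal-mass mixture shaping the drive can move the instability bands but cannot close them all.

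Only $\lambda=|\mathbf k|^2$ enters Eq.~(\ref{pencil}), so the results also hold in two and three dimensions with the appropriate matrix $C$. They concern the linear stage in a uniform, undamped system. Traps, saturation, and the range~(\ref{window}) for unequal masses remain to be treated.

\section*{APPENDIX}

\subsection*{1. The complex growth rate}

The construction of $w$ adapts that of Johnson and Moser~\cite{JM} and of Kotani and Simon~\cite{KS}. Let $\im\lambda>0$, let a prime denote $d/dt$, and put $p=-i\,d/dt$ and
\[
L=p^2-\lambda^2D^2-\lambda C(t).
\]
On a line or a half-line, the form of $L$ satisfies
\begin{multline}
-\im\frac1\lambda\int\left[|u'|^2-u^*(\lambda^2D^2+\lambda C)u\right]dt\\
=\im\lambda\int\left[|\lambda|^{-2}|u'|^2+|Du|^2\right]dt .
\label{coercive}
\end{multline}
By the Lax-Milgram lemma, $G=L^{-1}$ is bounded on $L^2(\mathbb R)$. For the same reason, each value $u(t)$ determines exactly one solution of Eq.~(\ref{pencil}) in $H^1(t,\infty)$ and one in $H^1(-\infty,t)$. We write $u'=Z_+u$ and $u'=Z_-u$ for these solutions. The matrices $Z_\pm$ are bounded functions of $\varphi+\boldsymbol\Omega t$. They are analytic in $\lambda$ and in any parameter on which $C$ depends linearly, and
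\begin{equation}
Z_\pm'+Z_\pm^2+\lambda^2D^2+\lambda C=0 .
\label{riccati}
\end{equation}

Let $m(t)$ be the last integral in Eq.~(\ref{coercive}), taken over $(t,\infty)$. Integration by parts gives
\[
\im(u^*Z_+u/\lambda)=m(t)\im\lambda,\qquad m(t)\ge u^*Du/|\lambda| .
\]
Hence $m\le\text{const}\,|u|^2\le-\text{const}\,m'$, and these solutions decay exponentially. For $Z_-$ the first relation has the opposite sign. So $g=(Z_--Z_+)^{-1}$ is bounded, and it is the diagonal $G(t,t)$ of the Green function.

Define
\begin{equation}
w(\lambda)=-i\langle\Tr Z_+\rangle .
\end{equation}
The determinant of the $N$ decaying solutions is proportional to $\exp\int\Tr Z_+\,dt$, and the $2N$ Lyapunov exponents of Eq.~(\ref{first}) sum to zero. Therefore $\im w=\Gamma$ for $\im\lambda>0$.

Differentiating $|\xi|^2+|\eta|^2$ shows that $0\le\Gamma\le\text{const}\,(1+|\im\lambda|)$. Also $\Gamma(\lambda^*)=\Gamma(\lambda)$, and $\Gamma$ is subharmonic in the whole plane, being a decreasing limit of averaged logarithms of norms of entire matrix functions~\cite{CS}. Its value at a real point is thus the limit of its averages over small discs. By Fatou's theorem this equals $\im w(x+i0)$ for almost every $x$. The Herglotz representation then reads
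\begin{equation}
w=w_0+w_1\lambda+\frac1\pi\int_{-\infty}^\infty\!\Gamma(x)\Big(\frac1{x-\lambda}-\frac{x}{1+x^2}\Big)dx ,
\label{herglotz}
\end{equation}
with real constants $w_0$ and $w_1$.

\subsection*{2. Dependence on the drive}

Let $\tau(Q)=\langle\Tr Q(0,0)\rangle$ be the trace per unit time of an operator $Q$ that is covariant under time shifts~\cite{Shubin}. It is cyclic, obeys the Cauchy-Schwarz inequality, and satisfies $\tau(Q_1Q_2)\ge0$ for $Q_1,Q_2\ge0$. All traces below are finite because $\tau((p^2+1)^{-1})<\infty$. For a drive $E$ with Fourier coefficients $E_\nu$,
\begin{multline}
\tau\bigl(EQ_1(p)EQ_2(p)\bigr)\\
=\sum_\nu\int\frac{dp}{2\pi}\Tr[E_\nu^*Q_1(p+\nu)E_\nu Q_2(p)],
\label{fourier}
\end{multline}
and for $\re\sigma_{1,2}>0$,
\begin{multline}
\int\frac{dp/2\pi}{[(p+\nu)^2+\sigma_1^2](p^2+\sigma_2^2)}\\
=\frac{\sigma_1+\sigma_2}{2\sigma_1\sigma_2[\nu^2+(\sigma_1+\sigma_2)^2]} .
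\label{conv}
\end{multline}

Replace $C$ by $C+sE$, and let a dot denote $\partial_s$. Equation~(\ref{riccati}) gives
\begin{align*}
g'&=Z_+g+gZ_++1,\\
\dot Z_+'&=-Z_+\dot Z_+-\dot Z_+Z_+-\lambda E .
\end{align*}
Hence $(\Tr g\dot Z_+)'=\Tr\dot Z_+-\lambda\Tr gE$. The left-hand side has zero average. Using also $\dot G=\lambda GEG$, we obtain
\begin{equation}
\dot w=-i\lambda\,\tau(EG),\qquad \ddot w=-i\lambda^2\,\tau(EGEG).
\label{deriv}
\end{equation}
For a constant matrix $C$, Eqs.~(\ref{fourier}) and~(\ref{conv}) with $\sigma_j=-i\omega_j$ give
\begin{equation}
\frac{\ddot w}{2}=\frac{\lambda^2}{4}\sum_{\nu,i,j}
\frac{(e_i^TE_\nu e_j)(e_j^TE_{-\nu}e_i)(\omega_i+\omega_j)}{\omega_i\omega_j[\nu^2-(\omega_i+\omega_j)^2]} .
\label{w2}
\end{equation}

Now let $\lambda=re^{i\pi/4}$ with $r\to\infty$, and apply Taylor's formula along $sC$, $0\le s\le1$. At $s=0$ we have $w=\lambda\Tr D$ and $\dot w=\frac12\Tr D^{-1}\bar C$. The free Green operator $G_0$ has norm $O(r^{-2})$, and $\tau(G_0^*G_0)=O(r^{-3})$. Since $G=(1-s\lambda G_0C)^{-1}G_0$, replacing $G$ by $G_0$ in $\ddot w$ causes an error $O(r^{-2})$. In Eq.~(\ref{w2}) we now have $\omega_j=\lambda d_j$, and $\lambda^2$ is imaginary, so dominated convergence applies to the sum over $\nu$. The result is
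\begin{equation}
w=\lambda\Tr D+\tfrac12\Tr D^{-1}\bar C-q[C]/\lambda+o(1/r).
\label{large}
\end{equation}
In particular $w_1=\Tr D$ for every drive.

\subsection*{3. A dispersion relation in the quarter plane}

Let $h$ be the difference of the functions $w$ for two drives, shifted by any real constant. Let $f$ be the difference of their gains, and put $J_h(y)=-\re h(iy)$. Take the real part of Eq.~(\ref{herglotz}) at $iy$ and integrate it against $(2\lambda/\pi)\,dy/(y^2+\lambda^2)$. For $\re\lambda>0$ this weight has total mass one, and
\[
\frac{2\lambda}\pi\int_0^\infty\frac{x\,dy}{(x^2+y^2)(y^2+\lambda^2)}=\frac{\operatorname{sgn}x}{|x|+\lambda}.
\]
The interchange of integrals is allowed because $f$ is bounded and the kernel has $L^1(dx)$ norm $2|\ln y|$. For $x<0$ the right-hand side equals $1/(x-\lambda)$. The negative half-axis therefore cancels when we subtract the result from $h(\lambda)$, and
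\begin{equation}
\frac\pi2\frac{h(\lambda)}{\lambda}=\int_0^\infty\frac{f(x)\,dx}{x^2-\lambda^2}-\int_0^\infty\frac{J_h(y)\,dy}{y^2+\lambda^2}
\end{equation}
in the first quadrant. On the ray $\lambda=re^{i\pi/4}$ this becomes
\begin{align}
\frac\pi2\re\frac h\lambda&=\int_0^\infty(f-J_h)\frac{x^2\,dx}{x^4+r^4},\label{repart}\\
\frac\pi2r^2\im\frac h\lambda&=\int_0^\infty(f+J_h)\frac{r^4\,dx}{x^4+r^4}.\label{impart}
\end{align}

\subsection*{4. Convexity on the imaginary axis}

For $\lambda=iy$ we have $L=S-iyC$ with $S=p^2+y^2D^2$. Put $K=yS^{-1/2}CS^{-1/2}$. Then $G=X+iY$, where
\begin{align}
X&=S^{-1/2}(1+K^2)^{-1}S^{-1/2},\nonumber\\
Y&=S^{-1/2}K(1+K^2)^{-1}S^{-1/2}.
\label{XY}
\end{align}
Always $0\le X\le S^{-1}$. If $0\le C\le M$, then also $0\le Y\le yMS^{-2}$. By Eq.~(\ref{deriv}), $\re w(iy)=\tau(\arctan K)$. The inequality $J\ge0$ is thus Jensen's inequality for a concave trace function~\cite{Carlen}. We need a quantitative form of it, which resembles the self-concordance of $\ln\det$~\cite{NN}.

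Let $C\ge0$, $E=\delta C$, $C_s=\bar C+sE$, and $\ell(s)=-\re w(iy)$ for the drive $C_s$. Then $\dot\ell(0)=0$, because $G(t,t)$ is constant at $s=0$ and $\langle E\rangle=0$. Equation~(\ref{deriv}) and one more differentiation give
\begin{align}
\ddot\ell&=y^2\im\tau\bigl((EG)^2\bigr)=2y^2\,\tau(EXE\,Y),\label{l2}\\
\dddot\ell&=2y^3\re\tau\bigl((EG)^3\bigr)\nonumber\\
&=2y^3\,\tau\bigl(EXE\,[XEX-3YEY]\bigr).
\end{align}
Since $EXE\ge0$ and $Y\ge0$, we have $\ddot\ell\ge0$ for $0\le s\le1$. Consequently
\begin{equation}
J(y)=\int_0^1(1-s)\,\ddot\ell(s)\,ds\ge0 .
\label{Jint}
\end{equation}

For $s\epsilon<1$ we have $\pm E\le\beta C_s$ with $\beta=\epsilon/(1-s\epsilon)$. Therefore
\begin{align*}
\pm y(XEX-3YEY)&\le\beta y\,(XC_sX+3YC_sY)\\
&=\beta S^{-1/2}\frac{K(1+3K^2)}{(1+K^2)^2}S^{-1/2}\\
&\le3\beta Y .
\end{align*}
It follows that $|\dddot\ell|\le3\beta\ddot\ell$, and by integration
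\[
(1-s\epsilon)^3\,\ddot\ell(0)\le\ddot\ell(s)\le(1-s\epsilon)^{-3}\,\ddot\ell(0).
\]
We insert this into Eq.~(\ref{Jint}), using $\ddot\ell\ge0$ for $s\ge1/\epsilon$. With $J_2=\ddot\ell(0)/2$, we get for every $y>0$
\begin{equation}
\Theta(\epsilon)J_2(y)\le J(y)\le J_2(y)/(1-\epsilon),
\label{Jbound}
\end{equation}
where the upper bound is for $\epsilon<1$.

\subsection*{5. Proof of Results 1 and 2}

Take $h=w-\bar w$. Then $J_h=J\ge0$. Also $f=\Gamma\ge0$ on the positive axis, because the undriven mixture is stable.

We first show that $h/\lambda\to0$ as $r\to0$ on the ray $\lambda=re^{i\pi/4}$. Since $C_s\ge(1-s)\mu_1$, the operator $L$ for the drive $C_s$ satisfies
\[
\re(e^{3\pi i/8}L)\ge\tfrac13(p^2+\sigma^2),\qquad\sigma^2=r(1-s)\mu_1 .
\]
Thus $G=(p^2+\sigma^2)^{-1/2}Q(p^2+\sigma^2)^{-1/2}$, where $Q$ has operator norm at most $3$. Taylor's formula, the Cauchy-Schwarz inequality, and Eqs.~(\ref{fourier})--(\ref{deriv}) give
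\[
\Big|\frac h\lambda\Big|\le\frac9{\mu_1}\int_0^1ds\sum_{\nu\ne0}\frac{\|C_\nu\|^2\,\sigma}{\nu^2+4\sigma^2}.
\]
Each term tends to zero and is at most $\|C_\nu\|^2/4|\nu|$. By Eq.~(\ref{assume}), the sum tends to zero.

Now let $r\to0$ in Eq.~(\ref{repart}). Monotone convergence, applied separately to $\Gamma$ and $J$, proves Eq.~(\ref{rule1}). Equation~(\ref{Jbound}) then gives Eq.~(\ref{main}) with $\cB_2=\int_0^\infty J_2\,y^{-2}dy$.

Each pair of frequencies $\pm\nu$ contributes a nonnegative term to $J_2$, so we may evaluate this integral pair by pair. The corresponding part of Eq.~(\ref{w2}) is analytic in the open quadrant. It is $O(|\lambda|^{3/2})$ at zero and $O(1/|\lambda|)$ at infinity. On the positive axis it is real, with simple poles at $\lambda_{ij}(\nu)$, and
\[
\im\frac{\omega_i+\omega_j}{\nu^2-(\omega_i+\omega_j+i0)^2}=\frac\pi2\,\delta(\omega_i+\omega_j-|\nu|).
\]
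Dividing by $\lambda^2$ and rotating the contour from the imaginary to the real axis gives Eq.~(\ref{B2gen}). For equal masses, at resonance $\omega_i=[\nu^2+(\mu_i-\mu_j)\lambda]/2|\nu|$. With Eq.~(\ref{res}) this yields
\begin{align*}
\omega_i\omega_j\partial_\lambda(\omega_i+\omega_j)
&=\omega_j(\lambda+\tfrac12\mu_i)+\omega_i(\lambda+\tfrac12\mu_j)\\
&=\tfrac12|\nu|\sqrt{\nu^2+\mu_i\mu_j},
\end{align*}
and Eq.~(\ref{B2}) follows.

For Result 2, Eq.~(\ref{large}) gives $h=-q[\delta C]/\lambda+o(1/r)$. Letting $r\to\infty$ in Eq.~(\ref{impart}) proves Eq.~(\ref{rule2}), again by monotone convergence. From Eqs.~(\ref{l2}) and~(\ref{Jint}) and the bounds on $X$ and $Y$,
\[
J(y)\le My^3\,\tau(\delta C\,S^{-1}\delta C\,S^{-2}).
\]
We bound $S^{-1}$ and $S^{-2}$ by the corresponding powers of $p^2+\sigma^2$, with $\sigma=yd$. Let $H_\nu(\sigma)=1/[\sigma(\nu^2+4\sigma^2)]$. By Eq.~(\ref{conv}), the $p$ integral in Eq.~(\ref{fourier}) is $-\partial_\sigma H_\nu/4\sigma$, and
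\[
-\frac14\int_0^\infty\sigma^2\partial_\sigma H_\nu\,d\sigma=\frac12\int_0^\infty\sigma H_\nu\,d\sigma=\frac{\pi}{8|\nu|}.
\]
This proves Eq.~(\ref{Abound}).

\subsection*{6. Proof of Result 3}

Take $h=w[C+E]-w[C]-\frac12\Tr D^{-1}\langle E\rangle$. The subtracted constant equals $y\,\tau(ES^{-1})$ for every $y>0$. By Eq.~(\ref{deriv}),
\[
J_h(y)=y\int_0^1\tau\bigl(E\,[S^{-1}-X]\bigr)\,ds\ge0,
\]
where $X$ is evaluated for $C+sE$. Only $E\ge0$ and $X\le S^{-1}$ are used here, so $C$ may have either sign. Moreover $f=\Gamma[C+E]-\Gamma[C]\ge-\Gamma[C]$. The right-hand side of Eq.~(\ref{impart}) is therefore at least $-\cA[C]$. By Eq.~(\ref{large}), the left-hand side tends to $\frac\pi2(q[C+E]-q[C])$ as $r\to\infty$. This proves Eq.~(\ref{neg}).

\subsection*{7. Proof of Result 5}

Fix $\lambda>0$. Let $n(\theta)$ be the number of negative eigenvalues of $L$ on one period, with the boundary condition $u(t+2\pi/\Omega)=e^{2\pi i\theta/\Omega}u(t)$. By the min-max principle $n_-\le n\le n_+$, where $n_\pm$ counts the pairs $(j,l)$, $l\in\mathbb Z$, with
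\[
|\theta+l\Omega|<\omega_j^\pm=\sqrt{\lambda^2+(1\pm\epsilon)\mu_j\lambda}.
\]
Let $I$ be the union of the intervals $[\omega_j^-,\omega_j^+]$ modulo $\Omega$. Outside $I\cup(-I)$ we have $n=n_+=n_-$.

If $\lambda$ lies in none of the intervals~(\ref{bands}), then $I$ and $-I$ are disjoint. In that case $n$ falls by $N$ in total across the components of $I$, and rises by $N$ across those of $-I$. A jump of $n$ at $\theta$ is at most the number of independent Floquet solutions with multiplier $e^{2\pi i\theta/\Omega}$. Hence there are $2N$ independent bounded solutions, and $\Gamma(\lambda)=0$.

In the variable $z=1/\lambda$, Eq.~(\ref{res}) shows that the interval~(\ref{bands}) has length at most $2\epsilon(\sqrt{\mu_i}+\sqrt{\mu_j})^2/(n\Omega)^2$. Summing over $n$ and over $i\le j$, we find
\[
\cB=\int_0^\infty\Gamma\,dz\le\frac{\pi^2\epsilon}{3\Omega^2}\sum_{i\le j}(\sqrt{\mu_i}+\sqrt{\mu_j})^2\,\sup_{\lambda>0}\Gamma .
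\]
Together with Eq.~(\ref{main}), this gives Eq.~(\ref{peak}).

\end{document}
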